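# A short proof that Bloch symbols give bounded Volterra operators on Bergman spaces of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Cabello, Lefèvre and Queffélec proved that the Volterra operator $T_g$ is bounded on the Bergman space of Dirichlet series $\mathcal A^p_\mu$, $1\le p<\infty$, when $g$ lies in a Bloch space adapted to $\mu$. For $p<2$ their proof uses the square function and nontangential maximal function theorems. We replace these by a two-line pointwise estimate for the Laplacian of $(|f|^2+|T_gf|^2)^{p/2}$. The resulting proof covers the full theorem, uses no $H^p$ theory, and gives an explicit constant.

## 1. Introduction

### The theorem

Write $s=\sigma+it$, $\mathbb C_\theta=\{\sigma>\theta\}$ and $f_\delta(s)=f(s+\delta)$. Let $\mathcal D$ be the set of Dirichlet series that converge somewhere. For $f,g\in\mathcal D$, the Dirichlet series $u=T_gf$ is defined by
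$$T_gf(s)=-\int_s^{+\infty}f(w)g'(w)\,dw,\qquad\text{that is,}\qquad u'=fg',\quad u(+\infty)=0.$$

Fix $1\le p<\infty$ and a probability measure $\mu$ on $(0,\infty)$ with $0\in\operatorname{supp}\mu$. Denote vertical means by
$$M_\sigma(\Phi)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^{T}\Phi(\sigma+it)\,dt .$$
For a Dirichlet polynomial $f$, the number $M_\sigma(|f|^p)^{1/p}$ is the norm of $f_\sigma$ in the Hardy space $\mathcal H^p$. The Bergman space $\mathcal A^p_\mu$ of Bailleul and Lefèvre [1] is the Banach space of Dirichlet series obtained by completing the Dirichlet polynomials in the norm
$$\|f\|^p=\int_0^\infty M_\sigma(|f|^p)\,d\mu(\sigma).\tag{1}$$
The coefficients of $f=\sum a_nn^{-s}$ are continuous functionals on this space, because $|a_n|n^{-\sigma}\le M_\sigma(|f|^p)^{1/p}$ for polynomials.

Let $h$ be the density of the absolutely continuous part of $\mu$; a singular part is allowed. As in [9], assume that $h$ and $1/h$ are essentially bounded on $[\varepsilon,1]$ for every $\varepsilon>0$. Put
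$$\beta(\sigma)=\int_{(0,\sigma]}(\sigma-a)\,d\mu(a),\qquad b=\int_0^1\beta(\sigma)\,d\sigma .$$
Then $0<\beta(\sigma)\le\sigma$ for $\sigma>0$, and $b>0$. A holomorphic function $g$ on $\mathbb C_0$ belongs to $\mathrm{Bloch}_\mu$ if
$$\|g\|_{\mathrm{Bloch}_\mu}=[g]+\sup_{\mathbb C_1}|g|<\infty,\qquad\text{where}\quad [g]=\operatorname*{ess\,sup}_{0<\sigma\le1,\ t\in\mathbb R}\sqrt{\frac{\beta(\sigma)}{h(\sigma)}}\;|g'(\sigma+it)|.$$

**Theorem 1.** *Let $1\le p<\infty$ and $g\in\mathrm{Bloch}_\mu\cap\mathcal D$. Then $T_g$ is bounded on $\mathcal A^p_\mu$, and*
$$\|T_g\|\le\max(4,p)\,\sqrt{1+2/b}\;[g].$$
*In particular, $\|T_g\|\lesssim\|g\|_{\mathrm{Bloch}_\mu}$.*

### Previous work

With an unspecified constant, Theorem 1 is the main theorem of Gómez-Cabello, Lefèvre and Queffélec [9, Theorem 7.1]. It extends a result of Fu, Guo and Yan [8] for power weights. The proof in [9] is the only one I know for general $\mu$. It passes through a Carleson condition [9, Theorem 7.5], following the treatment of $\mathcal H^p$ by Brevig, Perfekt and Seip [5], which builds on Pau [11].

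For $p\ge2$, that proof combines the Littlewood–Paley formula of [2] with Hölder's inequality. The difficult range is $1\le p<2$. There it uses:

- the square function characterization of $\mathcal H^p$ and the nontangential maximal theorem for $\mathcal H^p$ (see [4], and also [6]);
- a decomposition of cones, and a lemma converting integrals over cones into integrals over a strip;
- point evaluation estimates for the remaining parts of the cones.

Its preparatory steps also use Helson's inequality and the Schauder basis property of $(n^{-s})$.

Recent work on $T_g$ on $\mathcal H^p$ by Chen, Wang and Yuan [7] likewise uses area integrals. Li and Wang [10, Lemma 2.2] give an elementary passage from $\mathcal H^p$ to $\mathcal H^{mp}$ for integers $m\ge1$, but starting from $p=2$ it reaches only the even exponents.

### What is new

The contribution is the proof, and specifically the pointwise inequality (6), which replaces all three items above. Helson's inequality, Schauder bases and vertical limit functions are not needed either. Beyond calculus and basic complex analysis, we use one classical result.

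> **Bohr's theorem** (see [12, Chapter 6]). If $f\in\mathcal D$ extends to a bounded holomorphic function on $\mathbb C_\theta$, then its series converges uniformly on $\mathbb C_{\theta'}$ for every $\theta'>\theta$.

Some ingredients are familiar, and we prove them anyway. Lemma 2 is an easy smooth version of the Hardy–Stein and Littlewood–Paley identities; compare [1, 2, 3]. The Carleson condition (5) and the argument for $p>2$ are essentially those of [5, 9]. The idea of subtracting two powers so that terms in their Laplacians cancel goes back to P. Stein's proof of the M. Riesz theorem [13], and underlies the Bellman function method.

Section 2 is the complete proof of Theorem 1. Section 3 adds two complements: the constant can be chosen independently of $\mu$, and linear growth in $p$ is optimal.

## 2. Proof of Theorem 1

Call $f\in\mathcal D$ *regular* if it extends to a bounded holomorphic function on $\mathbb C_{-\eta}$ for some $\eta>0$.

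By Bohr's theorem, a regular series converges uniformly on $\sigma\ge0$. Hence it lies in $\mathcal A^p_\mu$, and its norm is given by (1). On each vertical line in this half-plane, a continuous function of finitely many regular series is a uniform limit of trigonometric polynomials. So all the means below exist.

The derivatives of a regular series are regular and are $O(2^{-\sigma})$ on $\mathbb C_{-\eta/2}$, uniformly in $t$. This follows from Cauchy's estimate for bounded $\sigma$ and from absolute convergence for large $\sigma$. In particular, $T_gf$ is regular when $f$ and $g$ are.

We use two positive linear functionals,
$$A(\Phi)=\int_0^\infty M_\sigma(\Phi)\,d\mu(\sigma),\qquad B(\Phi)=\int_0^\infty M_\sigma(\Phi)\,\beta(\sigma)\,d\sigma .$$
Thus $\|f\|^p=A(|f|^p)$.

### Step 1. Two calculus formulas

**Lemma 2.** *Let $f,u$ be regular, let $\phi:\mathbb C^2\to\mathbb R$ be of class $C^2$, and put $\Phi=\phi(f,u)$. Then*
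$$M_a(\Phi)=\Phi(+\infty)+\int_a^\infty(\sigma-a)\,M_\sigma(\Delta\Phi)\,d\sigma\qquad(a\ge0),\tag{2}$$
$$A(\Phi)=\Phi(+\infty)+B(\Delta\Phi).\tag{3}$$

*Proof.* By the chain rule, the first and second partial derivatives of $\Phi$ are $O(2^{-\sigma})$, uniformly in $t$. Integration by parts gives
$$\Phi(a+it)=\Phi(+\infty)+\int_a^\infty(\sigma-a)\,\partial_\sigma^2\Phi(\sigma+it)\,d\sigma .$$
Take means in $t$, using dominated convergence. Since $\partial_t\Phi$ is bounded, $M_\sigma(\partial_t^2\Phi)=0$, and (2) follows. Integrating (2) against $d\mu(a)$ gives (3) by Fubini's theorem. ∎

Next let $F$ be holomorphic with values in $\mathbb C$ or $\mathbb C^2$, and put $W=\varepsilon+|F|^2$ with $\varepsilon>0$. From $\Delta=4\partial\bar\partial$, $\partial W=\langle F',F\rangle$ and $\partial\bar\partial W=|F'|^2$ we get
$$\Delta W^{p/2}=p\,W^{p/2-1}\Big(2|F'|^2+(p-2)\frac{|\langle F',F\rangle|^2}{W}\Big).$$
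The fraction lies between $0$ and $|F'|^2$. Therefore
$$p\min(p,2)\,W^{p/2-1}|F'|^2\ \le\ \Delta W^{p/2}\ \le\ p\max(p,2)\,W^{p/2-1}|F'|^2 .\tag{4}$$

In particular $\Delta(\varepsilon+|f|^2)^{p/2}\ge0$. Applying (2) and letting $\varepsilon\to0$, we see that $M_\sigma(|f|^p)$ *is nonincreasing in $\sigma\ge0$* for every regular $f$.

### Step 2. The main estimate

**Proposition 3.** *Let $g$ be regular and $K>0$. Suppose that*
$$B(|v|^p|g'|^2)\le K^2\|v\|^p\qquad\text{for all regular }v.\tag{5}$$
*Then $\|T_gf\|\le\max(4,p)\,K\|f\|$ for all regular $f$.*

*Proof.* Dividing $g$ by $K$, we may assume $K=1$. Put $u=T_gf$. Then $u$ is regular, $u'=fg'$ and $u(+\infty)=0$.

*Case $p\le2$.* Let $V=\varepsilon+|f|^2$ and $W=V+|u|^2$. Since $p/2-1\le0$, we have $W^{p/2-1}\le V^{p/2-1}$ and $V^{p/2-1}|f|^2\le|f|^p$. The upper bound in (4) for $F=(f,u)$, followed by the lower bound for $F=f$, gives
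$$\begin{aligned}\Delta W^{p/2}&\le 2p\,V^{p/2-1}\big(|f'|^2+|f|^2|g'|^2\big)\\&\le\tfrac2p\,\Delta V^{p/2}+2p\,|f|^p|g'|^2 .\end{aligned}\tag{6}$$
So $\Phi=W^{p/2}-\frac2pV^{p/2}$ satisfies $\Delta\Phi\le2p|f|^p|g'|^2$. Also $\Phi(+\infty)\le0$, because $W=V$ at $+\infty$. By (3) and (5),
$$\|u\|^p-\tfrac2p\,A(V^{p/2})\le A(\Phi)\le2p\,B(|f|^p|g'|^2)\le2p\,\|f\|^p .$$
Letting $\varepsilon\to0$ gives $\|u\|^p\le(2p+2/p)\|f\|^p\le4^p\|f\|^p$.

*Case $p>2$.* Now $z\mapsto|z|^p$ is of class $C^2$. By Young's inequality,
$$\Delta|u|^p=p^2|u|^{p-2}|f|^2|g'|^2\le\Big(\big(1-\tfrac2p\big)|u|^p+\tfrac2p\,|pf|^p\Big)|g'|^2 .$$
By (3) and (5), $\|u\|^p\le(1-\frac2p)\|u\|^p+\frac2p\|pf\|^p$. As $\|u\|$ is finite, $\|u\|\le p\|f\|$. ∎

### Step 3. Translates of a Bloch symbol satisfy (5)

Let $g\in\mathrm{Bloch}_\mu\cap\mathcal D$. We may assume that $g$ is nonconstant. Put $G(\sigma)=\sup_t|g'(\sigma+it)|$. By the definition of $[g]$ and the continuity of $g'$,
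$$G^2\beta\le[g]^2h\qquad\text{a.e. on }(0,1].\tag{7}$$
Hence $g'$ is bounded on each strip $\varepsilon\le\sigma\le1$. Since $g$ is bounded on $\mathbb C_1$, it is bounded on each $\mathbb C_\varepsilon$. Thus $g_\delta$ is regular for every $\delta>0$.

It follows that $2^sg'(s)$ is bounded on each $\mathbb C_\varepsilon$. By the maximum principle for bounded holomorphic functions on a half-plane, $2^\sigma G(\sigma)$ is nonincreasing. In particular, $G$ is nonincreasing and $|g_\delta'(\sigma+it)|\le G(\sigma)$.

Let $v$ be regular and put $N(\sigma)=M_\sigma(|v|^p)$, which is nonincreasing by Step 1. Since $\beta(\sigma)\le\sigma$ and $\int_1^\infty\sigma4^{1-\sigma}d\sigma<2$,
$$\int_1^\infty NG^2\beta\,d\sigma\le2N(1)G(1)^2\le\frac2b\int_0^1NG^2\beta\,d\sigma .$$
Using (7) and $h\,d\sigma\le d\mu$, we obtain
$$B(|v|^p|g_\delta'|^2)\le\int_0^\infty NG^2\beta\,d\sigma\le\Big(1+\frac2b\Big)[g]^2\int_0^1Nh\,d\sigma\le\Big(1+\frac2b\Big)[g]^2\|v\|^p .$$
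So every $g_\delta$ satisfies (5) with $K=\sqrt{1+2/b}\,[g]$.

### Step 4. Removing the translation

Put $C=\max(4,p)K$. Let $f$ be a Dirichlet polynomial and $u=T_gf$. Then $u_\delta=T_{g_\delta}f_\delta$ is regular, and Proposition 3 gives
$$\|u_\delta\|\le C\|f_\delta\|\le C\|f\| .$$
Since $u'=fg'$ is bounded on each $\mathbb C_\varepsilon$, we have $u_\delta\to u$ uniformly there as $\delta\to0$. By Fatou's lemma, $A(|u|^p)<\infty$. Monotonicity of the means gives $M_\sigma(|u-u_\delta|^p)\le2^pM_\sigma(|u|^p)$ for $\sigma>0$. Hence $A(|u-u_\delta|^p)\to0$ by dominated convergence.

Thus $(u_\delta)$ is Cauchy in $\mathcal A^p_\mu$, and its limit has the same coefficients as $u$. This proves that $T_gf\in\mathcal A^p_\mu$ and $\|T_gf\|\le C\|f\|$.

By density, $T_g$ extends from the polynomials to an operator on $\mathcal A^p_\mu$ of norm at most $C$. Each coefficient of $T_gf$ is a fixed finite linear combination of coefficients of $f$, and the coefficient functionals are continuous. So the extension is $T_g$ itself, and Theorem 1 is proved. ∎

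## 3. Two complements

### A constant independent of $\mu$

The constant in Theorem 1 depends on $\mu$, as does the one produced by the proof in [9]. Using the second term of the Bloch norm removes this dependence. Below, $C_p$ denotes constants that depend only on $p$.

**Proposition 4.** *Under the hypotheses of Theorem 1, $\|T_g\|\le C_p\|g\|_{\mathrm{Bloch}_\mu}$.*

*Proof.* Assume $\|g\|_{\mathrm{Bloch}_\mu}\le1$. By Steps 2 and 4, it suffices to prove (5) for each $g_\delta$ with $K=C_p$. Keep the notation of Step 3, and put
$$X(\sigma)=M_\sigma(|v|^p|g_\delta'|^2)\le N(\sigma)G(\sigma)^2,\qquad J(c)=\int_c^\infty(\sigma-c)X(\sigma)\,d\sigma .$$
For $\sigma\ge1$ we have $\beta(\sigma)=\beta(1)+\int(\sigma-\max(a,1))_+\,d\mu(a)$. Therefore
$$B(|v|^p|g_\delta'|^2)=\int_0^1X\beta\,d\sigma+\beta(1)\int_1^\infty X\,d\sigma+\int_0^\infty J(\max(a,1))\,d\mu(a).$$
The first term is at most $\|v\|^p$ by (7).

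For the second term, let $m=\mu((0,1])$. Cauchy's estimate gives $G(\sigma)\le\min\{G(1),1/(\sigma-1)\}$ for $\sigma>1$, so $\int_1^\infty G^2\,d\sigma\le2G(1)$. By (7), $bG(1)^2\le m$. Since $\beta'\le m$ a.e. on $(0,1)$, we also have $\beta(1)^2=2\int_0^1\beta\beta'\,d\sigma\le2mb$. Hence the second term is at most
$$2\beta(1)G(1)N(1)\le2\sqrt2\,mN(1)\le2\sqrt2\,\|v\|^p .$$

For the third term, put $V=\varepsilon+|v|^2$ and $W=V+|vg_\delta|^2$. On $\sigma\ge1$ we have $|g_\delta|\le1$, so
$$V\le W\le2V,\qquad |vg_\delta'|^2\le2\big(|v'|^2+|(vg_\delta)'|^2\big).$$
By (4), $V^{p/2-1}|v|^2|g_\delta'|^2\le C_p\,\Delta W^{p/2}$ on this half-plane. Apply (2) to $W^{p/2}$ at a point $c\ge1$, and let $\varepsilon\to0$. Since $V^{p/2-1}|v|^2\to|v|^p$ uniformly, we get $J(c)\le C_pN(c)$. As $N$ is nonincreasing, the third term is at most $C_p\|v\|^p$. ∎

### Linear growth in $p$ is optimal

Let $\mu$ be Lebesgue measure on $(0,1)$ and let $g(s)=\log(1-2^{-s})$. Then $\beta(\sigma)/h(\sigma)=\sigma^2/2$ on $(0,1)$, and $|g'(s)|\le(\log2)/(2^\sigma-1)\le1/\sigma$. Since $g$ is also bounded on $\mathbb C_1$, we have $g\in\mathrm{Bloch}_\mu\cap\mathcal D$.

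On the square $0<\sigma,t<e^{-p}$ we have $|1-2^{-s}|\le|s|\log2\le e^{-p}$, and so $|g|\ge p$. As $g$ has period $2\pi/\log2<10$ in $t$,
$$\|T_g\|\ge\|T_g1\|=\|g\|\ge\big(p^pe^{-2p}/10\big)^{1/p}\ge\frac{p}{10e^2}.$$
Thus the factor $\max(4,p)$ in Theorem 1 has the best possible order as $p\to\infty$.

## References

1. M. Bailleul and P. Lefèvre, *Some Banach spaces of Dirichlet series*, Studia Math. 226 (2015); arXiv:1311.3845.
2. F. Bayart, H. Queffélec and K. Seip, *Approximation numbers of composition operators on $H^p$ spaces of Dirichlet series*, Ann. Inst. Fourier 66 (2016).
3. O. F. Brevig, A. Kouroupis and K.-M. Perfekt, *Almost periodicity and boundary values of Dirichlet series*, arXiv:2405.03522.
4. O. F. Brevig and K.-M. Perfekt, *Correction to: Weak product spaces of Dirichlet series*, arXiv:2205.03244.
5. O. F. Brevig, K.-M. Perfekt and K. Seip, *Volterra operators on Hardy spaces of Dirichlet series*, J. Reine Angew. Math. 754 (2019), 179–223.
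6. J. Chen and M. Wang, *Integration operators on spaces of Dirichlet series*, Acta Math. Sin. (Engl. Ser.) 39 (2023).
7. J. Chen, M. Wang and Z. Yuan, *Area operators on Hardy spaces of Dirichlet series II: counterexamples and compactness criteria*, arXiv:2609.06033.
8. Fu, Guo and Yan, *Generalized multiplicative Hilbert operators and Volterra operators on McCarthy–Bergman spaces of Dirichlet series*, preprint, as cited in [9].
9. C. Gómez-Cabello, P. Lefèvre and H. Queffélec, *Volterra operator acting on Bergman spaces of Dirichlet series*, arXiv:2402.12524. Theorem numbers refer to the arXiv version.
10. Z. Li and M. Wang, *Volterra operators bounded precisely for even exponents on Hardy spaces of Dirichlet series*, arXiv:2612.05469.
11. J. Pau, *Integration operators between Hardy spaces on the unit ball of $\mathbb C^n$*, J. Funct. Anal. 270 (2016), 134–176.
12. H. Queffélec and M. Queffélec, *Diophantine Approximation and Dirichlet Series*, 2nd ed., Springer, 2020.
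13. P. Stein, *On a theorem of M. Riesz*, J. London Math. Soc. 8 (1933), 242–247.
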